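\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\cdet}{\det\nolimits^\circ}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}

\title{KP integrability through a factorization of the $x-y$ swap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
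Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin proved that a system of differentials is KP integrable if and only if its $x-y$ dual is. We give a short algebraic proof. By the Leibniz rule and one telescoping sum, the operator that the swap formula attaches to a vertex splits into two differential operators in one variable. It therefore sends determinantal formulas to determinantal formulas. The Wick formula is the only outside input. The Gaussian integral formulas on which the original proof rests follow afterwards as corollaries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Formulations and main argument}

\section{Pre-introduction}

The $x-y$ swap is an explicit sum over graphs that turns one system of symmetric differentials on a curve into another. It arose in free probability and topological recursion \cite{BCGLS,Hock,Universal}. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin showed that it preserves KP integrability \cite[Theorem~2.8]{Source}. Their theorem underlies the integrability of topological recursion on rational curves \cite{Rational} and of the Bouchard--Eynard recursion on $(r,s)$ curves \cite{CH}. The purpose of this paper is to reprove it, in both directions and with no added assumptions, by an elementary argument.

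The proof in \cite{Source}, which is the only one known to us, first determines how the swap acts on certain $2n$-point functions of an arbitrary system. For this it takes a duality for mixed correlators from \cite[Proposition~4.8]{Universal} and converts it, by changes of variables in formal double Gaussian integrals, into an integral transform. The Wick formula then finishes the argument. That the dual system has no poles on the diagonals is a further input \cite[Proposition~4.6]{Universal}, and the converse implication relies on the inversion formula for the swap.

Of these ingredients we keep only the Wick formula. The rest is replaced by Proposition~\ref{prop:factor}, whose proof takes about a page. It says that the operator $T$ sitting at each vertex of a graph satisfies $T(f(a)g(b))=Af\cdot Bg$, and that $A\otimes B$ takes a kernel with a normalized simple pole on the diagonal to another such kernel, up to transposition. The converse implication follows because the swap is triangular in~$\hbar$.

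Several of the ideas have earlier sources. In integral form, the splitting of $T$ is contained in \cite[Section~6.3]{Source}, and it is a formal counterpart of the formula for the marginal of a Wigner function \cite{Wigner}. The view of the swap as a Fourier transform goes back to \cite{KM}. The commutation rules of that transform, which we verify directly for $T$, were applied to quantum curves in \cite{Weller,HS}. Our uniqueness step is a version of the principle that integration by parts determines a formal Gaussian integral up to a factor, see~\cite{GJF}. What is new is the direct derivation from the swap formula, including the control of the pole, and the treatment of the converse.

\subsection{Notation}
We write $\set n=\{1,\dots,n\}$ and $\cS(t)=(e^{t/2}-e^{-t/2})/t$, and $[u^r]$ extracts the coefficient of $u^r$. For a function of two points, $|_\Delta$ is the restriction to the diagonal, and $A\otimes B$ acts by $A$ in the first argument and by $B$ in the second. For an $n\times n$ matrix, $\cdet(M_{ij})=(-1)^{n-1}\sum_\sigma\prod_iM_{i\sigma(i)}$, where $\sigma$ runs over the $n$-cycles. All series in $\hbar$ are treated coefficientwise.

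\subsection{Organization of the paper}
Section~\ref{sec:statement} states the theorem. Section~\ref{sec:kernels} contains the known facts on KP integrability that we need. Section~\ref{sec:main} states the factorization and deduces the theorem from it, and Section~\ref{sec:factor} proves the factorization. Section~\ref{sec:Gauss} is not part of the proof. It shows that the integral formulas of \cite[Theorems~3.13 and~4.3]{Source} follow from our approach.

\section{Introduction, part 1: the objects and the theorem}\label{sec:statement}

\subsection{Systems of differentials and their KP integrability}
We use the setting of \cite{Source}. Let $\Sigma$ be a connected smooth complex curve. Consider symmetric meromorphic $n$-differentials $\omega^{(g)}_n$ on $\Sigma^n$, for $g\ge0$ and $n\geq1$, with the convention $\omega^{(0)}_1=0$, and put $\omega_n=\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$. A point $o\in\Sigma$ is \emph{regular} if, in a local coordinate $z$, all the differences
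\[
\omega^{(g)}_n-\delta_{g,0}\delta_{n,2}\frac{dz_1dz_2}{(z_1-z_2)^2}
\]
are holomorphic at $(o,\dots,o)$. For a \emph{system of differentials} these differences are required to have no poles on the diagonals, so each of them is holomorphic at $(o,\dots,o)$ for $o$ outside a discrete set. Thus all but countably many points are regular. Conversely, a collection with one regular point is a system of differentials.

At a regular point $o$, with $z(o)=0$, define $f_{k_1,\dots,k_n}\in\C[[\hbar]]$ and $Z_{o,z}$ by
\begin{equation}\label{eq:Z}
\begin{aligned}
\frac{\omega_n}{dz_1\cdots dz_n}&=\frac{\delta_{n,2}}{(z_1-z_2)^2}+\sum_{k_1,\dots,k_n\ge1}f_{k_1,\dots,k_n}\prod_{i=1}^nk_iz_i^{k_i-1},\\
Z_{o,z}&=\exp\sum_{n\ge1}\frac1{n!}\sum_{k_1,\dots,k_n\ge1}f_{k_1,\dots,k_n}\,p_{k_1}\cdots p_{k_n}.
\end{aligned}
\end{equation}

\begin{definition}
The collection $\{\omega^{(g)}_n\}$ is \emph{KP integrable} if $Z_{o,z}$ is a KP tau function for some regular point $o$ and some local coordinate $z$.
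\end{definition}

By Lemma~\ref{lem:point} below, ``some'' may be replaced by ``every''.

\subsection{The \texorpdfstring{$x-y$}{x-y} swap}
Let $x$ and $y$ be nonconstant meromorphic functions on $\Sigma$, and let $x_i,y_i$ be their values at the $i$-th point. For formal variables $u_i$ put
\begin{equation}\label{eq:ab}
a_i=x_i+\tfrac12\hbar u_i,\qquad b_i=x_i-\tfrac12\hbar u_i .
\end{equation}
Functions of $a_i,b_i$ are regarded as functions of $x_i,u_i$ by Taylor expansion. In particular, $\int_{b_i}^{a_i}f\,dx=\hbar u_i\,\cS(\hbar u_i\partial_{x_i})f(x_i)$.

We consider graphs $\Gamma$ with $n$ labeled vertices and finitely many multiedges. A multiedge $e$ has $|e|\ge1$ legs, attached to vertices $e(1),\dots,e(|e|)$ that need not be distinct. Automorphisms fix the vertices and permute multiedges and legs. Set
\begin{equation}\label{eq:Omega}
\Omega_n=\prod_{i=1}^n\frac1{a_i-b_i}\sum_{\Gamma\text{ connected}}\frac1{|\Aut\Gamma|}\prod_{e}\int_{b_{e(1)}}^{a_{e(1)}}\!\cdots\int_{b_{e(|e|)}}^{a_{e(|e|)}}\omega_{|e|},
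\end{equation}
where $\omega_2$ is replaced by $\omega_2-\frac{d\tilde x_1d\tilde x_2}{(\tilde x_1-\tilde x_2)^2}$ if $e(1)=e(2)$, with $\tilde x_1,\tilde x_2$ the integration variables. For a function $F$ of a point of $\Sigma$ and of $u$, set
\begin{equation}\label{eq:T}
TF=-\sum_{r\ge0}\partial_y^r\,[u^r]\Bigl(\frac{dx}{dy}\,E\,F\Bigr),\qquad E=e^{-u(\cS(\hbar u\partial_x)-1)y}.
\end{equation}
The \emph{$x-y$ swap} of $\{\omega^{(g)}_n\}$ is the collection $\{\omega_n^{\vee,(g)}\}$ given by
\begin{equation}\label{eq:swap}
\frac{\omega^\vee_n}{dy_1\cdots dy_n}=T_1\cdots T_n\,\Omega_n,
\end{equation}
where $T_i$ is $T$ acting on the $i$-th point and on $u_i$.

\begin{remark}
This is the formula of \cite[Section~2.4]{Source}, summed over $g$. Indeed, let $\Gamma$ have first Betti number $g(\Gamma)$, and let its multiedges carry genera $g_e$. Its weight in \eqref{eq:Omega} has a prefactor $\hbar$ to the power
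\[
\sum_e(2g_e-2+|e|)+\sum_e|e|-n=2\Bigl(g(\Gamma)+\sum_eg_e\Bigr)-2+n .
\]
Each $\omega_n^{\vee,(g)}$ is a finite expression in $dx$, $dy$, the original differentials, and their derivatives, so it is meromorphic. We assume nothing about its poles on the diagonals.
\end{remark}

\subsection{The theorem}

\begin{theorem}[{\cite[Theorem~2.8]{Source}}]\label{thm:main}
A system of differentials $\{\omega_n^{(g)}\}$ is KP integrable if and only if its $x-y$ swap $\{\omega_n^{\vee,(g)}\}$ is KP integrable.
\end{theorem}

The proof is in Section~\ref{sec:proof}. It uses $x$ and $y$ near one point only, so it also applies when they are local primitives of nonzero meromorphic $1$-forms.

\section{Introduction, part 2: KP integrability in terms of kernels}\label{sec:kernels}

Nothing in this section is new. The two lemmas correspond to Lemma~3.1, Theorem~2.3, and the first formula of Theorem~4.4 in \cite{Source}. We include their proofs so that no result of that paper is assumed.

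\subsection{Kernels and the Wick formula}
Let $\cO_n=\C[[x_1,\dots,x_n,\hbar]]$. A \emph{formal system} in the coordinate $x$ is a sequence $W$ of symmetric series $W_n\in\delta_{n,2}(x_1-x_2)^{-2}+\cO_n$, $n\geq1$. No genus expansion is required. With $\omega_n=W_n\,dx_1\cdots dx_n$, formula \eqref{eq:Z} identifies formal systems with series $Z\in\C[[\hbar]][[p_1,p_2,\dots]]$ such that $Z(0)=1$. Formula \eqref{eq:Omega} makes sense for them, because every leg carries a factor~$\hbar$.

A \emph{kernel} in the coordinate $x$ is an element $K\in(x_1-x_2)^{-1}+\cO_2$. We put
\begin{equation}\label{eq:WK}
W_1[K]=\Bigl(K-\frac1{x_1-x_2}\Bigr)\Big|_\Delta,\qquad W_n[K]=\cdet\bigl(K(x_i,x_j)\bigr),\quad n\ge2.
\end{equation}
The following classical statement is the only result quoted in the proof of Theorem~\ref{thm:main}. It combines the parametrization of the big cell of the Sato Grassmannian with the Wick formula in bosonized form; see \cite{MJD}, \cite[Sections~2.7, 2.11, 3.3]{AZ}, and \cite{Zhou}.

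\begin{proposition}\label{prop:Wick}
There is a bijection $K\mapsto\tau_K$ from kernels to KP tau functions over $\C[[\hbar]]$ with $\tau(0)=1$ such that, for all $n\geq1$ and independent variables $a_1,b_1,\dots,a_n,b_n$,
\begin{equation}\label{eq:Wick}
\det\Bigl(\frac1{a_i-b_j}\Bigr)\;\tau_K\big|_{p_k=\sum_i(a_i^k-b_i^k)}=\det\bigl(K(a_i,b_j)\bigr).
\end{equation}
\end{proposition}

The Taylor coefficients of $K-(x_1-x_2)^{-1}$ are the affine coordinates on the big cell, and $K$ is known as the Baker--Akhiezer kernel of $\tau_K$.

\subsection{Determinantal formulas}
We need two properties of \eqref{eq:Omega}, valid for every formal system. First, a leg at the vertex $i$ carries a factor $\hbar u_i=a_i-b_i$, and the only connected graph with exactly one leg at each vertex is a single multiedge. Hence
\begin{equation}\label{eq:leading}
\Omega_n=\frac{\delta_{n,1}}{\hbar u_1}+W_n+\bigl(\text{terms of positive degree in }\hbar u_1,\dots,\hbar u_n\bigr).
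\end{equation}
The coefficients of the last terms are polynomials in the $W_m$ and their derivatives, with some arguments identified and with $W_2$ regularized on loops.

Second, the sum over all graphs, connected or not, is the exponential of the sum over single multiedges. By \eqref{eq:Z}, the regular parts of the $W_m$ contribute $\log Z$ at $p_k=\sum_i(a_i^k-b_i^k)$ to the exponent. The singular part of $W_2$ contributes $\log\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}$ for each pair $i<j$. By Cauchy's determinant formula,
\begin{equation}\label{eq:disc}
\sum_{\pi}\prod_{I\in\pi}\Omega_{|I|}(a_I,b_I)=\det\Bigl(\frac1{a_i-b_j}\Bigr)\;Z\big|_{p_k=\sum_i(a_i^k-b_i^k)},
\end{equation}
where $\pi$ runs over the set partitions of $\set n$.

\begin{lemma}\label{lem:det}
The formal system of $\tau_K$ is $W[K]$, and for this system
\begin{equation}\label{eq:Omega-det}
\Omega_n=\cdet\bigl(K(a_i,b_j)\bigr),\qquad n\ge1 .
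\end{equation}
In particular, a formal system corresponds to a tau function if and only if it equals $W[K]$ for some kernel $K$.
\end{lemma}

\begin{proof}
For $Z=\tau_K$, the right side of \eqref{eq:disc} is $\det(K(a_i,b_j))$. Decomposing permutations into cycles gives \eqref{eq:Omega-det} by induction on $n$. Now subtract $\delta_{n,1}/(\hbar u_1)$, put $u_1=\dots=u_n=0$, and use \eqref{eq:leading}.
\end{proof}

\subsection{Independence of the point of expansion}

\begin{lemma}\label{lem:point}
For a KP integrable system of differentials, $Z_{o,z}$ is a tau function for every regular point $o$ and every local coordinate $z$ at $o$.
\end{lemma}

\begin{proof}
Let $z$ and $w$ be two coordinates at $o$, and let $s=\sqrt{dz/dw}$. The series $\frac{s(w_1)s(w_2)}{z_1-z_2}-\frac1{w_1-w_2}$ is regular and antisymmetric, so it vanishes on the diagonal. Hence, if $K$ is a kernel in $z$, then $s(w_1)s(w_2)K$ is a kernel in $w$, and \eqref{eq:WK} gives the same differentials for both. By Lemma~\ref{lem:det}, the choice of coordinate is immaterial.

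Now let $(U,z)$ be a coordinate disc. By \eqref{eq:Wick} with $n=1$, the only possible kernel at a regular point $o\in U$ is the expansion of
\[
K=\frac1{z_1-z_2}\exp\sum_{m\ge1}\frac1{m!}\int_{z_2}^{z_1}\!\cdots\int_{z_2}^{z_1}\Bigl(\omega_m-\delta_{m,2}\frac{d\tilde z_1d\tilde z_2}{(\tilde z_1-\tilde z_2)^2}\Bigr).
\]
So integrability at $o$ means that $\omega_n=W_n[K]\,dz_1\cdots dz_n$ at $(o,\dots,o)$ for all $n$. Modulo any power of $\hbar$, such an identity involves finitely many $\omega^{(g)}_m$. Both its sides are then meromorphic near the connected set $\{(q,\dots,q):q\in U\setminus S\}$, for some discrete $S\subset U$ containing no regular point. By the identity theorem, integrability at one regular point of $U$ implies it at all of them. Finally, overlapping discs share a regular point, and $\Sigma$ is connected.
\end{proof}

\section{Introduction, part 3: factorization of the \texorpdfstring{$x-y$}{x-y} swap}\label{sec:main}

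\subsection{The factorization}
Fix a point $o$ where $dx$ and $dy$ have neither zeros nor poles. The swap is unchanged if constants are added to $x$ and $y$, so we assume $x(o)=y(o)=0$. Then both are local coordinates, $\C[[x]]=\C[[y]]$, and \eqref{eq:swap} is defined for every formal system.

An \emph{$\hbar$-differential operator} is a series $\sum_{k\geq0}\hbar^kD_k$, where each $D_k$ is a differential operator of finite order with coefficients in $\C[[x]]$. Each $\hbar$-coefficient of $E$ is a polynomial in $u$. So on functions $F(a,b)$ without a pole at $a=b$, where $a,b$ are as in \eqref{eq:ab}, the operator $T$ has the form
\begin{equation}\label{eq:bidiff}
TF=\sum_{k\ge0}\hbar^k\sum_{i,j}c_{kij}(x)\,\bigl(\partial_a^i\partial_b^jF\bigr)\big|_\Delta=-\frac{dx}{dy}\,F|_\Delta+O(\hbar),
\end{equation}
with finite inner sums.

\begin{proposition}\label{prop:factor}
There are invertible $\hbar$-differential operators $A$ and $B$, depending only on $x$ and $y$, with the following properties.
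\begin{enumerate}
\item[(a)] $TF=\bigl((A\otimes B)F\bigr)\big|_\Delta$, as an identity between operators of the form \eqref{eq:bidiff}.
\item[(b)] If $K$ is a kernel in $x$, then $K^\vee(z_1,z_2)\coloneqq\bigl((A\otimes B)K\bigr)(z_2,z_1)$ is a kernel in $y$.
\item[(c)] $TK=W_1[K^\vee]$ for every kernel $K$ in $x$.
\end{enumerate}
\end{proposition}

Here $z_1,z_2$ denote points near $o$, and $W[K^\vee]$ is formed in the coordinate $y$. The proof is in Section~\ref{sec:factor}.

\begin{remark}
The case $y=x$ shows the mechanism. There $E=1$, and \eqref{eq:T} reads $TF=-\bigl(e^{\frac\hbar2(\partial_a+\partial_b)(\partial_a-\partial_b)}F\bigr)|_\Delta$. The mixed derivatives cancel, so that $A=-e^{\hbar\partial_x^2/2}$ and $B=e^{-\hbar\partial_x^2/2}$.
\end{remark}

\subsection{The swap on kernels and a proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{theorem}\label{thm:kernels}
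The map $K\mapsto K^\vee$ is a bijection from kernels in $x$ to kernels in $y$. The swap of a formal system $W$ equals $W[K^\vee]$ if and only if $W=W[K]$.
\end{theorem}

\begin{proof}
Both sets of kernels are affine spaces over $\cO_2$. The map is affine, and its linear part is $A\otimes B$ followed by transposition. Hence it is bijective.

Let $W=W[K]$ and use \eqref{eq:Omega-det}. For $n=1$ we have $T\Omega_1=TK=W_1[K^\vee]$ by (c). For $n\ge2$ an $n$-cycle $\sigma$ has no fixed points, so $\prod_iK(a_i,b_{\sigma(i)})$ has no pole at $a_i=b_i$, and (a) applies to each $T_i$. Every variable $a_i$ or $b_i$ occurs in exactly one factor. Therefore
\[
T_1\cdots T_n\prod_{i=1}^nK(a_i,b_{\sigma(i)})=\prod_{i=1}^n\bigl((A\otimes B)K\bigr)(z_i,z_{\sigma(i)})=\prod_{i=1}^nK^\vee(z_i,z_{\sigma^{-1}(i)}).
\]
Summing over $\sigma$ gives $T_1\cdots T_n\Omega_n=W_n[K^\vee]$.

It remains to see that the swap is injective on formal systems. Let $W\neq W'$, and let $k\geq0$ be the largest integer such that $W_m\equiv W'_m \pmod{\hbar^k}$ for all $m$. By \eqref{eq:leading} and \eqref{eq:T}, the $n$-th functions of the two swaps differ by
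\[
(-1)^n\,(W_n-W_n')\prod_{i=1}^n\frac{dx_i}{dy_i}+O(\hbar^{k+1}),
\]
which is nonzero for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\{\omega^{(g)}_n\}$ be KP integrable. Choose a regular point $o$ where $dx$ and $dy$ have neither zeros nor poles. By Lemmas~\ref{lem:point} and~\ref{lem:det}, the expansion of the system at $o$ in $x$ is $W[K]$ for some kernel $K$. By Theorem~\ref{thm:kernels}, the expansion of the swap in $y$ is $W[K^\vee]$. This is the formal system of $\tau_{K^\vee}$, so $o$ is regular for the swap and $Z^\vee_{o,y}=\tau_{K^\vee}$.

Conversely, let $\{\omega_n^{\vee,(g)}\}$ be KP integrable. Avoiding a countable set, choose $o$ as above and regular for both systems. By the same two lemmas, the expansion of the swap in $y$ is $W[K']$ for some kernel $K'$ in $y$. By Theorem~\ref{thm:kernels}, $K'=K^\vee$ for a kernel $K$ in $x$, and the expansion of $\{\omega^{(g)}_n\}$ is $W[K]$. Thus $Z_{o,x}=\tau_K$.
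\end{proof}

\part{Details and complements}

\section{Proof of the factorization}\label{sec:factor}

\subsection{Two commutation rules}
Regard $y$ as a series in $x$, write $y'=dy/dx$, and put
\[
P=y-\hbar\partial_x,\qquad Q=y+\hbar\partial_x .
\]
On functions of $(a,b)$ we let $P$ act in $a$ and $Q$ act in $b$. That is, $P=y(a)-\hbar\partial_a$ and $Q=y(b)+\hbar\partial_b$.

\begin{lemma}\label{lem:rules}
For $F\in(a-b)^{-1}\C[[a,b,\hbar]]$ put $\res F=\bigl((a-b)F\bigr)|_\Delta$. Then
\begin{equation}\label{eq:res}
T\bigl((P-Q)F\bigr)=-\res F .
\end{equation}
For $F\in\C[[a,b,\hbar]]$ we have
\begin{equation}\label{eq:PQ}
T(PF)=T(QF)=y\,TF .
\end{equation}
\end{lemma}

\begin{proof}
Write $TF=-L(EF)$, where $LG=\sum_{r\ge0}\partial_y^r\bigl(G_r/y'\bigr)$ for $G=\sum_rG_ru^r$. All sums below are finite at each order in $\hbar$. The Leibniz rule $\partial_y^r\circ y=y\partial_y^r+r\partial_y^{r-1}$ and the equality $\partial_x=y'\partial_y$ give, respectively,
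\begin{align*}
L\bigl((y-\partial_u)G\bigr)&=y\,LG,\\
L\bigl((uy'-\partial_x)G\bigr)&=\sum_{r\ge0}\bigl(\partial_y^rG_{r-1}-\partial_y^{r+1}G_r\bigr)=G_{-1}.
\end{align*}
Next, $\log E=uy-\frac1\hbar\int_b^ay\,dx$. On functions of $(a,b)$ we have $\partial_u=\frac\hbar2(\partial_a-\partial_b)$ and $\partial_x=\partial_a+\partial_b$. Hence
\[
(y-\partial_u)(EF)=\tfrac12E\,(P+Q)F,\qquad \hbar\,(uy'-\partial_x)(EF)=E\,(P-Q)F .
\]
Take $G=EF$. Since $E|_{u=0}=1$ and $a-b=\hbar u$, we have $\hbar G_{-1}=\res F$, which proves \eqref{eq:res}. If $F$ has no pole, we obtain $T((P-Q)F)=0$ and $T((P+Q)F)=2y\,TF$, which is \eqref{eq:PQ}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:factor}}\label{sec:abc}
\emph{Property} (a). The series $T1=-dx/dy+O(\hbar)$ is invertible. Define
\[
Af=T\bigl(f(a)\bigr),\qquad Bg=\frac{T\bigl(g(b)\bigr)}{T1}.
\]
By \eqref{eq:bidiff}, these are $\hbar$-differential operators with $A=-dx/dy+O(\hbar)$ and $B=1+O(\hbar)$, so they are invertible. By \eqref{eq:PQ},
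\begin{equation}\label{eq:AB}
AP=yA,\qquad BQ=yB .
\end{equation}
Consequently the operator $DF=TF-((A\otimes B)F)|_\Delta$ satisfies $DP=DQ=yD$ and $D1=0$. Suppose that $D=\hbar^kD_k+O(\hbar^{k+1})$ with $D_k\ne0$. Then
\[
D_k\bigl(y(a)F\bigr)=D_k\bigl(y(b)F\bigr)=y\,D_kF,\qquad D_k1=0,
\]
so $D_k$ annihilates all monomials $y(a)^iy(b)^j$. As $D_k$ has finite order and $y$ is a local coordinate, this forces $D_k=0$, a contradiction. Hence $D=0$.

\smallskip
\emph{Property} (b). Let $K(a,b)$ be a kernel. The function
\begin{equation}\label{eq:H}
H=(P-Q)K=\bigl(y(a)-y(b)\bigr)K-\hbar(\partial_a+\partial_b)K
\end{equation}
has no pole, because $\partial_a+\partial_b$ annihilates $(a-b)^{-1}$. By \eqref{eq:AB},
\begin{equation}\label{eq:pole}
(y_1-y_2)\,(A\otimes B)K=(A\otimes B)H .
\end{equation}
The right side lies in $\cO_2$. By (a) and \eqref{eq:res}, its restriction to the diagonal is $TH=-1$. Thus $(A\otimes B)K\in-(y_1-y_2)^{-1}+\cO_2$, and its transpose is a kernel in $y$.

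\smallskip
\emph{Property} (c). Adding $R\in\cO_2$ to $K$ adds $TR$ to $TK$, and by (a) it adds the same series to $W_1[K^\vee]$. So $\varphi=TK-W_1[K^\vee]\in\C[[y,\hbar]]$ does not depend on $K$. Put $\gamma=\exp\int_0^y\varphi\,dy$ and replace $(A,B)$ by $(\gamma^{-1}A,\gamma B)$. This multiplies $K^\vee$ by $\gamma(y_1)/\gamma(y_2)$. It preserves (a) and (b), and it adds $\partial_y\log\gamma=\varphi$ to $W_1[K^\vee]$. The new pair satisfies (c). \qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\section{Complements: the Gaussian integral formulas}\label{sec:Gauss}

\subsection{Integral form of the two factors}
Let $S(\chi,z)=\int_z^\chi\bigl(y-y(z)\bigr)dx$, and set
\[
(G_\pm f)(z)=\frac1{\sqrt{2\pi\hbar}}\int f(\chi)\,e^{\pm S(\chi,z)/\hbar}\,dx(\chi).
\]
The integral is formal. One substitutes $x(\chi)=x(z)+\sqrt\hbar\,\psi$, expands in $\sqrt\hbar$, and evaluates the moments of $e^{\pm y'\psi^2/2}$ by the usual formulas. These formulas are compatible with integration by parts and with differentiation in parameters. The results are $\hbar$-differential operators $G_\pm=(\mp y')^{-1/2}+O(\hbar)$, where we take $(-y')^{1/2}=\ii\,(y')^{1/2}$ and $\ii=\sqrt{-1}$.

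\begin{proposition}\label{prop:Gauss}
In Proposition~\ref{prop:factor} one can take $A=-\ii G_-$ and $B=G_+$. Hence, as in \cite[Theorem~3.13]{Source},
\[
K^\vee(z_1,z_2)=\frac{-\ii}{2\pi\hbar}\iint K(\chi_1,\chi_2)\,e^{(S(\chi_2,z_1)-S(\chi_1,z_2))/\hbar}\,dx(\chi_1)\,dx(\chi_2).
\]
\end{proposition}

\begin{proof}
For this pair, integration by parts gives \eqref{eq:AB}. Differentiation in $y(z)$ gives
\begin{equation}\label{eq:ABx}
A\circ x=(x+\hbar\partial_y)A,\qquad B\circ x=(x-\hbar\partial_y)B.
\end{equation}
The argument for (a) in Section~\ref{sec:abc} shows that $TF=c\cdot((A\otimes B)F)|_\Delta$, where $c=T1/(A1\cdot B1)$. Take $F=a-b=\hbar u$. The left side is $\hbar\partial_y(T1)$, and by \eqref{eq:ABx} the right side is $c\,\hbar\partial_y(A1\cdot B1)$. So $\partial_yc=0$. Each $\hbar$-coefficient of $c$ is a universal polynomial in $(y')^{\pm1},y'',y''',\dots$. Its total derivative vanishes for every $y$, so it is a number independent of $y$. For $y=x$ we have $c=1$, and (a) follows.

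The proof of (b) used only (a) and \eqref{eq:AB}. For (c), let $m=(a+b)/2$ and let $H$ be as in \eqref{eq:H}. Since $mH=(P-Q)(mK)+\hbar K$, formula \eqref{eq:res} gives $T(mH)=-x+\hbar\,TK$. On the other hand, by (a), \eqref{eq:ABx}, and \eqref{eq:pole},
\[
T(mH)=\Bigl(\tfrac{x_1+x_2}2+\tfrac\hbar2(\partial_{y_1}-\partial_{y_2})\Bigr)\bigl((y_1-y_2)(A\otimes B)K\bigr)\Big|_\Delta=-x+\hbar\,W_1[K^\vee].\qedhere
\]
\end{proof}

\subsection{Systems that are not integrable}
In \cite{Source} the integrable case is deduced from a statement on arbitrary systems. One can also go the other way. We take $A$ and $B$ from Proposition~\ref{prop:Gauss}, and use \eqref{eq:disc} to regard $\Omega_n$ as a function of $2n$ independent points near $o$.

\begin{proposition}
The $x-y$ swap of any formal system in $x$ is a formal system in $y$, and the $y-x$ swap is the inverse map. The functions $\Omega_n^\vee$ of the swapped system satisfy
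\begin{equation}\label{eq:Omega-swap}
\Omega^\vee_n(w_{\set n},\bar w_{\set n})=\Bigl(\prod_{i=1}^nA_{\bar w_i}B_{w_i}\Bigr)\,\Omega_n(\bar w_{\set n},w_{\set n}),
\end{equation}
where a subscript shows the point in which an operator acts.
\end{proposition}

Formula \eqref{eq:Omega-swap} and its version with $x$ and $y$ exchanged are the two integral formulas of \cite[Theorem~4.3]{Source}, expanded at $o$.

\begin{proof}
First let $Z=\tau_K$. Then the first claim and \eqref{eq:Omega-swap} follow from Theorem~\ref{thm:kernels} and \eqref{eq:Omega-det}. Let $A',B'$ be the operators of the $y-x$ swap. By \eqref{eq:AB}, \eqref{eq:ABx}, and their analogues for $A'$ and $B'$, the operator $B'A$ commutes with $x$ and $P$, and $A'B$ commutes with $x$ and $Q$. So both are multiplications by elements of $\C[[\hbar]]$. Then $K^{\vee\vee}=(B'A\otimes A'B)K$ is a kernel proportional to $K$, and therefore equals $K$.

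The general case follows by linearity. By the Giambelli formula \cite[Section~3.3.3]{AZ}, the coefficients of $\tau_K$ in the Schur basis are, up to sign, the minors of the matrix of affine coordinates. The minors of a generic matrix, including the empty minor $1$, are linearly independent. So any finite set of coefficients of $Z$ is matched by a combination $\sum_jc_j\tau_{K_j}$ with $c_j\in\C[[\hbar]]$ and $\sum_jc_j=1$. In other words, such combinations are dense for coefficientwise convergence.

Let $W^\vee_n=T_1\cdots T_n\Omega_n$. By \eqref{eq:disc}, the sums $\sum_\pi\prod_{I\in\pi}W^\vee_{|I|}$ are linear in $Z$. Let $M_n$ be the same sums with the singular part $(y_i-y_j)^{-2}$ subtracted from each factor $W_2^\vee$. They are linear in $Z$ too, by inclusion--exclusion over pairs. They are also continuous in the following sense. At a fixed order in $\hbar$ they have a denominator $\prod_{i<j}(x_i-x_j)^N$ with $N$ independent of $Z$, and each Taylor coefficient of the numerator depends on finitely many coefficients of $Z$.

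Divisibility of the numerator by the denominator is a closed linear condition. It holds for tau functions, hence for all $Z$. Thus $W^\vee$ is a formal system. The Taylor coefficients of the $M_n$ in $y_1,\dots,y_n$ are, up to numerical factors, those of its partition function $Z^\vee$. So $Z\mapsto Z^\vee$ is linear and continuous. The equality $Z^{\vee\vee}=Z$, and \eqref{eq:Omega-swap} written for the disconnected sums \eqref{eq:disc}, are now identities between continuous linear functions of $Z$. They hold for tau functions, hence for all $Z$. Passing to connected parts gives \eqref{eq:Omega-swap}.
\end{proof}

\end{document}
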